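\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Kx}{K_{\rm x}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\centerline{\bf The exp-Lasso at the detection edge:}
\centerline{\bf optimal sparsity and general log-concave noise}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} The exp-Lasso estimates a sparse regression vector together with the scale of log-concave noise, using a pivotal tuning parameter. Its oracle inequality is known for a smooth likelihood, sparsity $s\ll\sqrt{n/\log p}$, and a tuning parameter above the detection edge. We prove the inequality for every log-concave noise with finite Fisher information. For regular designs, such as sub-Gaussian ones, it holds in the whole range $s\ll n/\log p$. The tuning parameter may be exactly at the edge if also $s\log^3p\ll n\log^2n$. Counterexamples show that neither this restriction nor the regularity of the design can be dropped. For Gaussian design we obtain the exact minimax constant, which is twice the inverse Fisher information.

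{\it MSC2020 Subject Classification} 62J07, 62C20

{\it Keywords and Phrases} contraction inequality, detection edge, location-scale model, log-concave density, minimax constant, oracle inequality

\section{Introduction}

We consider the linear model
$$y_i=x_i\beta^*+\sigma^*\xi_i,\quad i=1,\ldots,n.$$
Here the $x_i\in\R^p$ are row vectors, $\beta^*$ has at most $s\ge1$ non-zero entries, and $\sigma^*>0$ is unknown. The $\xi_i$ are i.i.d.\ with known log-concave density $f={\rm e}^{-l}$. Van de Geer, Sardy and van Cutsem \cite{GSC} introduced the exp-Lasso
\begin{equation}\label{exp}
(\hat\beta,\hat\sigma)\in\arg\min_{\beta\in\R^p,\ \sigma>0}\biggl\{\sigma\exp\biggl[{1\over n}\sum_{i=1}^nl\Bigl({y_i-x_i\beta\over\sigma}\Bigr)\biggr]+\lambda\|\beta\|_1\biggr\}.
\end{equation}
It reduces to the square root Lasso \cite{BCW,SZ12} for Gaussian noise, and to the least absolute deviations Lasso for Laplace noise. The sup-norm $\lambda^*$ of the gradient of the loss in $\beta$, taken at the true parameters, has a known distribution function $F$. The quantile $F^{-1}(1-\alpha)$ is called the detection edge.

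The main theorem of \cite{GSC} bounds the squared error by $\sigma^{*2}s\log p/n$, up to a constant, under three restrictions. The derivative of $l$ has to be locally Lipschitz. The sparsity has to satisfy $s\ll\sqrt{n/\log p}$. And $\lambda$ has to be at least $F^{-1}(1-\alpha)/(1-\eta)$, with a slack $\eta\gg(s^2\log p/n)^{1/4}$. One would like the bound to hold for every $f$, for all $s\ll n/\log p$, and with $\eta=0$. We determine how much of this is true.

First, no smoothness is needed (Theorem \ref{main}). Secondly, for regular designs the bound holds for all $s\ll n/\log p$, that is, whenever it tends to zero. A slack of order $\sqrt{s\log p/n}$ is then enough. For the larger class of designs in \cite{GSC} the extension is false (Theorem \ref{spike}). Thirdly, for regular designs one may take $\eta=0$ if moreover $s\log^3p\ll n\log^2n$ (Theorem \ref{edge}). This is no restriction when $p$ is polynomial in $n$. If $s\log^3p\gg n\log^2n$, the estimator can break down at the edge, and our slack has the optimal order (Theorem \ref{interpolation}). Finally, for Gaussian design we find the exact minimax constant for every $f$ (Theorem \ref{constant}).

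Tuning exactly at a null quantile is recommended in \cite{PIC}. The error bounds in \cite{BC,BCW,Wang} multiply such a quantile by a fixed constant larger than one. For Lipschitz losses with known scale and a sufficiently large tuning parameter, see \cite{ACL}. For quadratic loss, tuning parameters of order $\sqrt{\log(p/s)/n}$ are treated in \cite{SZ13,BLT,Der,Bellec}, from which we take the idea of letting some scores exceed the threshold. For Gaussian noise the minimax constant is found in \cite{SC,Guo}.

From \cite{GSC} we use the re-parametrization and the localization by convexity. Our two main tools are a contraction inequality with constant close to one (Lemma \ref{contraction}) and a bound on the number of nearly maximal scores (Lemma \ref{gap}).

\subsection{Organization of the paper}
Section \ref{main.sec} states the conditions and the oracle inequality. Section \ref{edge.sec} is about tuning exactly at the edge, and Section \ref{eff.sec} about the minimax constant. Examples are in Section \ref{ex.sec}. The oracle inequality is proved in Section \ref{proof.sec} and the other results in Section \ref{further.sec}.

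\subsection{Some notation}
The design matrix $X$ has columns $X_j$, and $\Kx$ is a bound for all $|x_{i,j}|$. For $u\in\R^n$ we write $P_nu:=\sum_iu_i/n$ and $\|u\|_n^2:=P_nu^2$. Functions and products act on such vectors coordinate-wise. The active set of $\beta^*$ is $S$, and $b_S$, $b_{-S}$ are the parts of $b\in\R^p$ inside and outside $S$.

Let $\psi$ be the right derivative of $l$, with $\psi=-\infty$ to the left and $\psi=+\infty$ to the right of $\{f>0\}$. Put
$$I:=\EE\psi^2(\xi_1),\quad A:={\rm e}^{\EE l(\xi_1)},\quad A_n:={\rm e}^{P_nl(\xi)},\quad Z:=X^T\psi(\xi)/n .$$
Then $\lambda^*=A_n\|Z\|_\infty$. We set $\lambda_0:=\sqrt{\log(2p)/n}$. In asymptotic statements $f$ is fixed, $n,p\to\infty$ and $\lambda_0\to0$. We write $u\lesssim v$ for $u=O(v)$, $u\ll v$ for $u=o(v)$, and $u\asymp v$ for $u\lesssim v\lesssim u$.

\section{Main result}\label{main.sec}

\begin{condition}\label{f.cond}
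The density $f$ is log-concave and continuous on $\R$. Moreover $\EE\psi^2(\xi_1)<\infty$ and $\EE\psi^2(\xi_1)\xi_1^2<\infty$.
\end{condition}

Thus the Fisher information for location and for scale is finite. Integration by parts gives $\EE\psi(\xi_1)=0$ and $\EE\psi(\xi_1)\xi_1=1$. Since $f$ is bounded and has exponentially decaying tails, $\EE l^2(\xi_1)<\infty$.

Unless stated otherwise the design is fixed. For $\Lambda>0$, define the norm
$$\|b\|_X:=\max\{\|Xb\|_n,\ \Lambda\|b\|_2\}.$$

\begin{condition}\label{X.cond}
We have $\max_j\|X_j\|_n\le K$. For some $\Lambda>0$, $m>0$, $H\ge1$ and $\kappa>0$,
$$P_n\min\{(Xb)^2,\ H|Xb|\}\ge\kappa\quad\text{whenever }\ \|b\|_X=1\ \text{ and }\ \Lambda\|b\|_1\le\sqrt m.$$
\end{condition}

With $H=\infty$ this would be a restricted eigenvalue condition. A finite $H$ limits how much of $Xb$ can sit on a few observations, as in the small-ball condition of \cite{Men}.

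\begin{theorem}\label{main}
Assume Conditions \ref{f.cond} and \ref{X.cond}. There is a constant $C$, depending only on $f$ and $\kappa$, with the following property. Let $\lambda>0$ and $0<\eta\le1/2$ satisfy
\begin{equation}\label{eta}
\eta\ge C\max\biggl\{\sqrt{s\over m},\ {H(\lambda+K\lambda_0)\sqrt s\over\Lambda}\biggr\},
\end{equation}
and let
$$\cE:=\biggl\{\sum_{j=1}^p\bigl(A_n|Z_j|-(1-\eta)\lambda\bigr)_+^2\le\lambda^2s\biggr\}.$$
Then outside an event of probability at most $C\Lambda^2/(n\lambda^2s)$, the following holds on $\cE$. A minimizer in (\ref{exp}) exists, and every minimizer satisfies
\begin{equation}\label{oracle}
{\|\hat\beta-\beta^*\|_X+|\hat\sigma-\sigma^*|\over\sigma^*}\le{C\lambda\sqrt s\over\Lambda}
\end{equation}
and $\|\hat\beta-\beta^*\|_1/\sigma^*\le C\lambda s/(\eta\Lambda^2)$.
\end{theorem}

Note that $\PP(\cE)\ge F((1-\eta)\lambda)$. We apply the theorem to two classes of designs.

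We call the design {\it bounded} if it is as in \cite{GSC}. This means that $\|X^TX/n-\Sigma\|_\infty\lesssim\Kx^2\lambda_0$ entry-wise, for a matrix $\Sigma$ with smallest eigenvalue at least $\Lambda^2$. We take $\Lambda\le1\le\Kx$. Then
$$|x_ib|\le\Kx\|b\|_1,\qquad\|Xb\|_n^2\ge\Lambda^2\|b\|_2^2-O(\Kx^2\lambda_0)\|b\|_1^2 .$$
So Condition \ref{X.cond} holds with $K=\Kx$, $\kappa=1/2$ and $H=\Kx\sqrt m/\Lambda$, for every $m\ge1$ up to a small multiple of $\Lambda^2/(\Kx^2\lambda_0)$.

We call the design {\it regular} if $\Kx^2\lesssim\log p$ and Condition \ref{X.cond} holds with $m\asymp n/\log p$ and with $K,\Lambda,H,\kappa$ not depending on $n$. Sub-Gaussian designs are regular, see Lemma \ref{random}.

\begin{corollary}\label{cor}
Assume Condition \ref{f.cond}. Let $\eta\le1/2$, $\lambda\asymp\lambda_0$ and $\lambda\ge F^{-1}(1-\alpha)/(1-\eta)$. For a sufficiently large constant $C'$, suppose that either

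(i) the design is regular and $\eta\ge C'\lambda_0\sqrt s$, or

(ii) the design is bounded and $\eta^2\ge C'\Kx^2\lambda_0s/\Lambda^2$.

Then the bounds of Theorem \ref{main} hold with probability at least $1-\alpha-o(1)$.
\end{corollary}

In case (ii) one checks (\ref{eta}) with $m=C^2s/\eta^2$. This case gives the main theorem of \cite{GSC}, in the detailed form of their Theorem 7.3 with $s=s^*\ge1$. It does so without their Conditions 2.3 and 2.4, and without positivity of $f$ or differentiability of $l$.

\begin{remark}
Theorems \ref{main} and \ref{edge} remain true if some coefficients are not penalized, provided these are counted in $S$. The inequality (\ref{Gamma}) below, through which the penalty enters, is then unchanged.
\end{remark}

\begin{remark}
The loss in (\ref{exp}) is the perspective of the convex function $u\mapsto\exp[P_nl(u)]$, evaluated at $(y-X\beta,\sigma)$. Hence (\ref{exp}) is a convex problem, jointly in $(\beta,\sigma)$.
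\end{remark}

\section{The detection edge}\label{edge.sec}

We now remove the slack. Let $\rho_n:=\min\{1,\log n/\log p\}$.

\begin{theorem}\label{edge}
Assume Condition \ref{f.cond}. Let $\alpha\le1/2$, $\lambda\asymp\lambda_0$ and $\lambda\ge F^{-1}(1-\alpha)$. Suppose that either

(i) the design is regular and $s\ll\rho_n^2\,n/\log p$, or

(ii) the design is bounded, with $\Kx$ and $\Lambda$ fixed, and $s\ll\rho_n^2\sqrt{n/\log p}$.

Then with probability at least $1-\alpha-o(1)$ a minimizer exists, and every minimizer satisfies (\ref{oracle}).
\end{theorem}

In particular one can take $\lambda=F^{-1}(1-\alpha)$ when this quantile is of order $\lambda_0$, which is Condition 2.7 of \cite{GSC}. The factor $\rho_n^2$ in (i) is needed, already for the square root Lasso.

\begin{theorem}\label{interpolation}
Let $f$ be the standard normal density, let $0<\alpha\le1/2$ be fixed, and let
$$\rho_n^2\,n/\log p\ll s\ll n/\log p.$$
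There are a regular design with $F^{-1}(1-\alpha)\asymp\lambda_0$ and an $s$-sparse $\beta^*$ for which the following holds with probability tending to one. For every positive
$$\lambda\le\bigl(1+\tfrac12\lambda_0\sqrt s\bigr)F^{-1}(1-\alpha),$$
the infimum in (\ref{exp}) is not attained at any $\sigma>0$. After profiling out $\sigma$, every minimizer has $X\hat\beta=y$, and so $\|X(\hat\beta-\beta^*)\|_n=\sigma^*\|\xi\|_n$.
\end{theorem}

Thus the slack needed to cover all $f$ and all regular designs is zero if $\lambda_0\sqrt s\ll\rho_n$. It is of exact order $\lambda_0\sqrt s$ if $\rho_n\ll\lambda_0\sqrt s\ll1$. We do not decide the boundary case $\lambda_0\sqrt s\asymp\rho_n$.

\section{Asymptotic efficiency}\label{eff.sec}

The gain from using the likelihood appears in the constant. In this section the design is random and independent of the noise. Probabilities refer to both, and $F$ is computed given $X$.

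\begin{theorem}\label{constant}
Assume Condition \ref{f.cond}. Let the $x_{i,j}$ be i.i.d.\ standard normal, $p\ge n$ and $s\ll n/\log p$. Fix $0<\epsilon<1$ and $0<\alpha\le1/2$.

(a) If $\log p\lesssim\log n$ and $\lambda=F^{-1}(1-\alpha)$, then with probability at least $1-\alpha-o(1)$,
$$\|\hat\beta-\beta^*\|_2\le(1+\epsilon)\,\sigma^*\sqrt{2s\log p\over nI}.$$

(b) If $\log(p/s)\asymp\log p$ and $\lambda=(1+\epsilon)A\sqrt{2I\log(p/s)/n}$, then with probability tending to one,
$$\|\hat\beta-\beta^*\|_2\le(1+2\epsilon)\,\sigma^*\sqrt{2s\log(p/s)\over nI}.$$

(c) Let $\log(p/s)\asymp\log p$. For any estimator $\tilde\beta$, which may use $s$ and $\sigma^*$, there is an $s$-sparse $\beta^*$ such that with probability tending to one,
$$\|\tilde\beta-\beta^*\|_2\ge(1-\epsilon)\,\sigma^*\sqrt{2s\log(p/s)\over nI}.$$
\end{theorem}

When $\log s\ll\log p$, the bounds in (a) and (c) match. The exp-Lasso at the edge then attains the minimax constant while using neither $s$ nor $\sigma^*$. Recall that $1/I\le{\rm var}(\xi_1)$, with equality only for Gaussian noise.

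\section{Examples}\label{ex.sec}

\subsection{Random design}

\begin{lemma}\label{random}
Let $p\ge n$, and let the $x_i$ be i.i.d.\ and centered, with covariance matrix $\Sigma$ and $\max_j\Sigma_{j,j}\lesssim1$. Write $\|b\|_\Sigma^2:=b^T\Sigma b$. Suppose that for fixed $L,\Lambda>0$ and all $b$, the variable $x_1b$ has sub-Gaussian norm at most $L\|b\|_\Sigma$, and
$$\|b\|_\Sigma\ge\Lambda\|b\|_2-\lambda_0\|b\|_1.$$
Then the design is regular with probability tending to one.
\end{lemma}

\subsection{Noise distributions}
Condition \ref{f.cond} holds for the Gaussian, logistic, Huber and Gumbel distributions, and for all Subbotin distributions with exponent at least one. For exponents in $[1,2)$, which include the Laplace distribution, the method of \cite{GSC} does not get near the edge. The condition also allows restricted support, as for Gamma distributions with shape parameter larger than two.

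\subsection{Bounded designs that are not regular}
For bounded designs the restriction on $s$ in \cite{GSC} is not due to their proof. The next result applies to logistic, Huber and Gumbel noise, and to Subbotin noise with exponent below two.

\begin{theorem}\label{spike}
Assume Condition \ref{f.cond}, with $f>0$ everywhere and $\psi(y)=o(y)$ as $y\to+\infty$. Let $n=p$ and $s$ be powers of two with $\sqrt{n/\log p}\ll s\ll n/\log p$, and let $\lambda\asymp\lambda_0$. There are an $s$-sparse $\beta^*$ and a design with entries $\pm1$ and orthogonal columns such that, for $\Lambda=1$ and every fixed $C$, the probability that some minimizer satisfies (\ref{oracle}) tends to zero.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof.sec}

By scale equivariance we take $\sigma^*=1$ in all proofs. Constants $c_1,c_2,\ldots$ and $C_1,C_2$ are positive and depend only on $f$, as do the implied constants in this section.

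We use three standard facts \cite{BLM,LT}. Below, $\varepsilon_1,\ldots,\varepsilon_n$ are independent Rademacher variables.
\begin{itemize}
\item {\it Contraction.} If the $\varphi_i$ are 1-Lipschitz and vanish at zero, then $\EE\sup_u\sum_i\varepsilon_i\varphi_i(u_i)\le\EE\sup_u\sum_i\varepsilon_iu_i$ over any bounded set. With absolute values there is an extra factor 2.
\item {\it Maximal inequality.} If $\omega$ has independent centered entries in $[-1,1]$, then $\EE\|X^T\omega/n\|_\infty\le\sqrt2K\lambda_0$.
\item {\it Efron--Stein.} If $Y$ is a function of independent variables and $Y^{(i)}$ is its value after resampling the $i$-th one, then ${\rm var}(Y)\le\sum_i\EE(Y-Y^{(i)})_+^2$.
\end{itemize}

\subsection{A basic inequality}
Following \cite{GSC}, put $b:=(\beta-\beta^*)/\sigma$ and $\delta:=1/\sigma-1$. Then $(y-X\beta)/\sigma=\xi-(Xb-\delta\xi)$. Define
$$D(y,v):=l(y-v)-l(y)+\psi(y)v=\int_0^v[\psi(y)-\psi(y-w)]\,dw\ \ge0,$$
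$$\cD(b,\delta):=P_nD(\xi,Xb-\delta\xi),\qquad V:=P_n\psi(\xi)\xi-1,\qquad\mu:=\lambda/A_n.$$
The criterion in (\ref{exp}) equals $\sigma A_n{\rm e}^\Delta+\lambda\|\beta\|_1$, where
\begin{equation}\label{Delta}
\Delta=\Delta(b,\delta):=\delta(1+V)-Z^Tb+\cD(b,\delta)
\end{equation}
is convex in $(b,\delta)$. Suppose the criterion at $(\beta,\sigma)$ is at most its value at $(\beta^*,1)$. Dividing by $\sigma A_n$ and using the triangle inequality, we get
\begin{equation}\label{Gamma}
\Gamma(b,\delta):={\rm e}^\Delta-1-\delta+\mu(\|b_{-S}\|_1-\|b_S\|_1)\le0.
\end{equation}
The function $\Gamma$ vanishes at the origin and is convex along rays. So the set $\{\Gamma\le0\}$ is star-shaped. We do not linearize the exponential, because it supplies the curvature in $\delta$.

\subsection{A contraction inequality with constant close to one}
The usual contraction argument bounds the fluctuations of $\cD$ by a multiple of $\lambda_0\|b\|_1$. For non-smooth $l$ this multiple is too large for the slack in (\ref{eta}). We therefore compare the whole non-linear process with the linear process $Z^Tb$.

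Let $\cW:=\{f\ge\max f/2\}=[a_0,a_1]$, and let $\zeta$ have the law of $\xi_1$ given $\xi_1\in\cW$. On $\cW$ the function $\psi$ is bounded. Also $\EE\psi(\zeta)=0$, because $f(a_0)=f(a_1)$. For $|t|\le1/2$ and $y\in\cW$ put
$$\chi(y):=\min\{y-a_0,\,a_1-y,\,1\},\quad T_ty:=y-t\chi(y),\quad\vartheta(t):=-\EE\psi(T_t\zeta).$$
The map $T_t$ is an increasing bijection of $\cW$.

\begin{lemma}\label{transport}
The density of $T_t\zeta$ is at most $1+c_2|t|$ times that of $\zeta$. Moreover, $c_1t^2\le t\vartheta(t)\le c_2t^2$.
\end{lemma}

{\bf Proof.} The first claim holds because $T_t'\ge1-|t|$, $|T_ty-y|\le|t|$, and $l$ is Lipschitz on $\cW$. As $\psi$ is bounded on $\cW$, it gives $|\vartheta(t)|\lesssim|t|$.

Let $\nu$ be the Stieltjes measure of $\psi$. We have $\vartheta(t)=\EE[\psi(\zeta)-\psi(T_t\zeta)]$, which has the sign of $t$. By Fubini's theorem,
$$|\vartheta(t)|=\int_\cW\PP\bigl(\zeta\text{ lies between }z\text{ and }T_t^{-1}z\bigr)\,\nu(dz).$$
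Since $\chi$ is 1-Lipschitz, $|T_t^{-1}z-z|=|t|\chi(T_t^{-1}z)\ge|t|\chi(z)/(1+|t|)$. The density of $\zeta$ is bounded below on $\cW$. Finally $\int_\cW\chi\,d\nu>0$, because $l$ is not affine on $\cW$. \eop

\begin{lemma}\label{contraction}
Let $0<h\le1/2$, let $\tau:\R\to[-h,h]$ be continuous, and put
$$\Phi(y,u):=\int_0^u\bigl[\psi(T_{\tau(w)}y)+\vartheta(\tau(w))\bigr]\,dw.$$
Let $\zeta_1,\ldots,\zeta_k$ be independent copies of $\zeta$. For continuous real functions $a,u_1,\ldots,u_k$ on a compact set $\cT\subset\R^p$,
$$\EE\sup_{b\in\cT}\Bigl\{a(b)+\sum_i\Phi(\zeta_i,u_i(b))\Bigr\}\le\EE\sup_{b\in\cT}\Bigl\{a(b)+(1+c_2h)\sum_i\psi(\zeta_i)u_i(b)\Bigr\}.$$
\end{lemma}

{\bf Proof.} By approximation we may take $\cT$ finite. By conditioning and replacing one term at a time, we may take $k=1$.

For $y\in\cW$, let $b(y)$ be a maximizer of $a(b)+\Phi(y,u_1(b))$ with the largest value of $u_1$, and put $u(y):=u_1(b(y))$. For $u>u'$ the difference $\Phi(y,u)-\Phi(y,u')$ is non-decreasing in $y$. Hence $u(\cdot)$ is non-decreasing, and each set $U_w:=\{y:u(y)>w\}$ is an upper interval of $\cW$. The integrand of $\Phi(\zeta,\cdot)$ is centered, and so is $\psi(\zeta)$. Therefore
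\begin{align*}
\EE\Phi(\zeta,u(\zeta))&=\int{\rm cov}\bigl(\psi(T_{\tau(w)}\zeta),1_{U_w}(\zeta)\bigr)\,dw,\\
\EE\psi(\zeta)u(\zeta)&=\int{\rm cov}\bigl(\psi(\zeta),1_{U_w}(\zeta)\bigr)\,dw.
\end{align*}
Fix $w$ and let $q:=\PP(\zeta\in U_w)$. Choose $c$ with $\psi\ge c$ on $U_w$ and $\psi\le c$ on $\cW\setminus U_w$. Put $N(v):=(1-q)(v-c)_++q(c-v)_+\ge0$. For any bounded random variable $Y$,
$${\rm cov}(Y,1_{U_w}(\zeta))=\EE(Y-c)(1_{U_w}(\zeta)-q)\le\EE N(Y),$$
with equality for $Y=\psi(\zeta)$. By Lemma \ref{transport},
$$\EE N(\psi(T_{\tau(w)}\zeta))\le(1+c_2h)\,\EE N(\psi(\zeta)).$$
Thus $\EE\Phi(\zeta,u(\zeta))\le(1+c_2h)\EE\psi(\zeta)u(\zeta)$. Adding $\EE a(b(\zeta))$ to both sides gives the result. \eop

\subsection{Curvature}

\begin{lemma}\label{curvature}
Let $\cT$ be a non-empty compact subset of $\{b:\|Xb\|_n\le r,\ \|b\|_1\le R\}$. Let $\bar\mu,\bar\delta,t>0$ and $0<h\le1/2$, and put $Y_0:=\sup_{b\in\cT}\{Z^Tb-\bar\mu\|b\|_1\}$. With probability at least $1-c_4/(nt^2)$, for all $b\in\cT$ and $|\delta|\le\bar\delta$,
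$$Z^Tb-\bar\mu\|b\|_1-\cD(b,\delta)\le Y_0-c_3P_n\min\{(Xb)^2,h|Xb|\}+c_4(\bar\delta^2+hRK\lambda_0+rt).$$
\end{lemma}

{\bf Proof.} Put $h_0:=\bar\delta\max\{|a_0|,|a_1|\}$ and
$$\tau(w):={\rm sign}(w)\min\{(|w|-h_0)_+,h\},\qquad\Theta(u):=\int_0^u\vartheta(\tau(w))\,dw.$$
Let $y\in\cW$, so that $|\delta y|\le h_0$. For $u>h_0$, monotonicity of $\psi$ gives
$$D(y,u-\delta y)\ge\int_{h_0}^u[\psi(y)-\psi(y-w+h_0)]\,dw\ge\int_0^u[\psi(y)-\psi(T_{\tau(w)}y)]\,dw.$$
The inequality between the outer terms holds in the same way for $u<-h_0$, and trivially for $|u|\le h_0$. The last integral equals $\psi(y)u-\Phi(y,u)+\Theta(u)$.

Let $B_i:=1\{\xi_i\in\cW\}$ and $\pi_0:=\EE B_i$. Using $D\ge0$ for the observations outside $\cW$, we get
\begin{equation}\label{split}
Z^Tb-\bar\mu\|b\|_1-\cD(b,\delta)\le Y_1+Y_2-\pi_0P_n\Theta(Xb),
\end{equation}
where
\begin{align*}
Y_1&:=\sup_{b\in\cT}\Bigl\{{1\over n}\sum_{B_i=0}\psi(\xi_i)x_ib+{1\over n}\sum_{B_i=1}\Phi(\xi_i,x_ib)-\bar\mu\|b\|_1\Bigr\},\\
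Y_2&:=\sup_{b\in\cT}P_n\bigl[(\pi_0-B)\Theta(Xb)\bigr].
\end{align*}
Let $\cF$ be generated by all $B_i$ and by those $\xi_i$ with $B_i=0$. Given $\cF$, the other $\xi_i$ are independent copies of $\zeta$. Lemma \ref{contraction} and the maximal inequality give
$$\EE[Y_1|\cF]\le\EE[Y_0|\cF]+c_2hR\,\EE\bigl[\|X^T(B\psi(\xi))/n\|_\infty\big|\cF\bigr]\le\EE[Y_0|\cF]+O(hRK\lambda_0).$$
The function $\Theta$ is $c_2h$-Lipschitz. So symmetrization and contraction give $\EE Y_2\lesssim hRK\lambda_0$.

Consider now $Y_0$ and $Y_1$ given $\cF$, and $Y_2$ unconditionally. Resampling the $i$-th variable decreases each supremum by at most $O(|x_i\tilde b|/n)$, where $\tilde b\in\cT$ is the maximizer before resampling. By Efron--Stein the three variances are $O(r^2/n)$. Chebyshev's inequality yields
$$Y_1+Y_2\le Y_0+O(hRK\lambda_0)+3rt$$
outside an event of probability $O(1/(nt^2))$. Finally, by Lemma \ref{transport},
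$$\Theta(u)\ge c_1\int_0^{|u|}\min\{(w-h_0)_+,h\}\,dw\ge{c_1\over8}\bigl(\min\{u^2,h|u|\}-4h_0^2\bigr).$$
The last step follows by treating $|u|\ge2h_0$ and $|u|<2h_0$ separately. Insert these bounds in (\ref{split}). \eop

\subsection{Proof of Theorem \ref{main} from the lemmas}

Let $r_0:=\lambda\sqrt s/\Lambda$, $r:=Mr_0$ and $h:=Hr$. The constant $M$ is chosen below, depending on $f$ and $\kappa$, and $C$ is then taken much larger than $M$. By (\ref{eta}) we have $r_0\le\eta/C$ and $r\le h\le1/2$.

We work on $\cE$ and suppose that $|V|\le r_0$ and $|A/A_n-1|\le r_0$. By Chebyshev's inequality these two bounds fail with probability $O(1/(nr_0^2))$. With $\bar\mu:=(1-\eta/2)\lambda/A$ we then have
$$\lambda/(2A)\le\mu\le2\lambda/A,\qquad(1-\eta)\mu\le\bar\mu\le\mu.$$
By the definition of $\cE$, for all $b$,
\begin{equation}\label{Zb}
|Z^Tb|\le(1-\eta)\mu\|b\|_1+\mu\sqrt s\|b\|_2.
\end{equation}

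Let $\Gamma(b,\delta)\le0$ and $\max\{\|b\|_X,|\delta|\}\le r$. From (\ref{Delta}), (\ref{Gamma}) and (\ref{Zb}),
\begin{equation}\label{star}
({\rm e}^\Delta-1-\Delta)+\cD(b,\delta)+\eta\mu\|b\|_1\le3\mu\sqrt s\|b\|_2+|V\delta|\le C_1r_0r.
\end{equation}
All three terms on the left are non-negative. Hence
$$\|b\|_1\le R:={2AC_1\sqrt s\,r\over\eta\Lambda},\qquad|Z^Tb|\le{2C_1r_0r\over\eta}.$$
Since ${\rm e}^\Delta-1-\Delta\ge\min\{\Delta^2,|\Delta|\}/3$, we also have $|\Delta|\le\sqrt{3C_1r_0r}$ once $M\ge C_1$. Solving (\ref{Delta}) for $\delta$ now gives
$$|\delta|\le\sqrt{3C_1r_0r}+4C_1r_0r/\eta\le\bar\delta:=C_2r/\sqrt M.$$
We take $M>C_2^2$, so that $\bar\delta<r$.

Suppose that $\max\{\|b\|_X,|\delta|\}=r$. Then $b$ lies in the non-random set
$$\cT:=\{b:\|b\|_X=r,\ \|b\|_1\le R\}.$$
By (\ref{eta}) we have $\Lambda R/r\le\sqrt m$. So Condition \ref{X.cond} gives $P_n\min\{(Xb)^2,h|Xb|\}\ge\kappa r^2$. Again by (\ref{eta}), $hRK\lambda_0\le2AC_1r^2/C$. By (\ref{Zb}), $Y_0\le C_1r_0r$.

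We now also assume the event of Lemma \ref{curvature}, with $t=r_0$. This gives
$$Z^Tb-\mu\|b\|_1-\cD(b,\delta)\le-c_3\kappa r^2+O(r^2/M).$$
On the other hand, (\ref{Gamma}) and ${\rm e}^\Delta\ge1+\Delta$ show that the left side is at least
$$-2\mu\|b_S\|_1-|V\delta|\ge-C_1r^2/M.$$
For $M$ large this is a contradiction.

Since $\{\Gamma\le0\}$ is star-shaped, it is contained in $\{\max\{\|b\|_X,|\delta|\}<r\}$. The criterion is lower semi-continuous, so it attains its minimum. Every minimizer satisfies $\max\{\|\hat b\|_X,|\hat\delta|\}<r\le1/2$, and hence also (\ref{star}) and $\|\hat b\|_1\le R$. The theorem follows from $\hat\beta-\beta^*=\hat b/(1+\hat\delta)$ and $\hat\sigma=1/(1+\hat\delta)$. \eop

\section{Further proofs}\label{further.sec}

\subsection{Proof of the results in Section \ref{edge.sec}}

The next lemma shows that few scores are close to the maximal one. Its proof adapts the integration by parts formula for overlaps in Gaussian spin glasses, see \cite{Cha}.

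\begin{lemma}\label{gap}
Assume Condition \ref{f.cond}, and Condition \ref{X.cond} with $m=2$ and fixed $K,\Lambda,H,\kappa$. Suppose that $\Kx^2\lesssim\log p\le n^{2/5}$, $\lambda\asymp\lambda_0$, $F(\lambda)\ge1/2$ and $\eta\log p\ll\log n$. Then with probability at least $F(\lambda)-o(1)$,
$$\sum_j\bigl(A_n|Z_j|-(1-\eta)\lambda\bigr)_+^2\le\eta^2\lambda^2n^{o(1)}.$$
\end{lemma}

{\bf Proof.} Write $\psi_i:=\psi(\xi_i)$. By Efron--Stein, ${\rm var}(\|Z\|_\infty)\le\Kx^2I/n\lesssim\lambda_0^2$. Since $F(\lambda)\ge1/2$ and $A_n\to A$ in probability, it follows that $\EE\|Z\|_\infty\lesssim\lambda_0$. Take $\theta:=\omega_n\lambda_0$, where $\omega_n\to\infty$ so slowly that $\theta\Kx\le1$ and $\omega_n\eta\log p\ll\log n$.

Let $v_1,\ldots,v_{2p}$ be the signed columns $\pm X_j$. Define probability weights $w_k$ proportional to $\exp[\theta\sum_i\psi_iv_{i,k}]$. Fix $i$ and the other scores, and let $\varphi_i(t)$ be the value of $\sum_kw_kv_{i,k}$ when $\psi_i=t$. Then $\varphi_i'(t)$ is $\theta$ times the variance of $k\mapsto v_{i,k}$ under the weights.

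Moving $\psi_i$ from $t'$ to $t$ changes each weight by a factor between ${\rm e}^{-2|t-t'|}$ and ${\rm e}^{2|t-t'|}$. A variance is a minimum of mean squares, so $\varphi_i'(t)\ge{\rm e}^{-2|t-t'|}\varphi_i'(t')$. Hence for any fixed $T>0$,
\begin{align*}
\EE\psi_i\varphi_i(\psi_i)&=\EE\psi_i[\varphi_i(\psi_i)-\varphi_i(0)]\ge\EE[\psi_i^2{\rm e}^{-2|\psi_i|}]\,\EE\varphi_i'(0)\\
&\gtrsim\EE\bigl[\varphi_i'(\psi_i)1\{|\psi_i|\le T\}\bigr].
\end{align*}
Now $\sum_i\psi_i\varphi_i(\psi_i)$ is a weighted average of the numbers $\pm nZ_j$, so it is at most $n\|Z\|_\infty$. Summing over $i$, we obtain
\begin{equation}\label{overlap}
\EE\sum_{k,k'}w_kw_{k'}\,{1\over n}\sum_{i:\,|\psi_i|\le T}(v_{i,k}-v_{i,k'})^2\lesssim{\EE\|Z\|_\infty\over\theta}=o(1).
\end{equation}
For $k\ne k'$ we have $v_k-v_{k'}=Xb$ with $\|b\|_1=2$ and $\|b\|_2\ge\sqrt2$. So Condition \ref{X.cond} gives $P_n|v_k-v_{k'}|\ge\varsigma:=\kappa\Lambda/H$.

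Choose $T$ with $\PP(|\psi_1|>T)<(\varsigma/4K)^2$. With probability tending to one, the fraction of $i$ with $|\psi_i|>T$ is at most $(\varsigma/4K)^2$. By Cauchy--Schwarz, these $i$ then contribute at most $\varsigma/2$ to $P_n|v_k-v_{k'}|$. So the inner average in (\ref{overlap}) is at least $\varsigma^2/4$ for all $k\ne k'$.

Therefore $\sum_kw_k^2\to1$ in probability. In particular $\max_kw_k\ge1/2$ with probability tending to one, and then
$$\sum_j\exp\bigl[-n\theta(\|Z\|_\infty-|Z_j|)\bigr]\le2.$$
Suppose also that $\lambda^*\le\lambda$ and $A_n\ge A/2$. The number of $j$ with $A_n|Z_j|>(1-\eta)\lambda$ is then at most $2\exp[2n\theta\eta\lambda/A]=n^{o(1)}$. Each such $j$ contributes at most $\eta^2\lambda^2$ to the sum. \eop

{\bf Proof of Theorem \ref{edge}.} Take $\eta=C'\lambda_0\sqrt s$ in case (i) and $\eta=C'\sqrt{\lambda_0s}$ in case (ii), with $C'$ large. Then (\ref{eta}) holds, as in Corollary \ref{cor}, and $\eta\ll\rho_n$. In both cases $\lambda_0\ll\rho_n$, which implies $\log p\le n^{2/5}$ for large $n$. So Lemma \ref{gap} applies. As $\eta^2/s\lesssim\lambda_0\lesssim n^{-3/10}$, it gives $\PP(\cE)\ge1-\alpha-o(1)$. Now apply Theorem \ref{main}. \eop

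{\bf Proof of Theorem \ref{interpolation}.} Put $r:=\lambda_0\sqrt s$. The assumptions give $\rho_n=\log n/\log p\ll r\ll1$, and also $n^{-1/2}\ll r$. Let $G_1,\ldots,G_p$ be independent standard normal vectors in $\R^n$. Define
$$X_j:=G_j\quad(j\le s),\qquad X_j:=G_j+{r\over s}\sum_{k\le s}G_k\quad(j>s).$$
Let $\beta^*_j=n$ for $j\le s$ and $\beta_j^*=0$ otherwise. We have $\|b\|_\Sigma\ge\|b\|_2-\lambda_0\|b\|_1$ and $\Sigma_{j,j}\le1+\lambda_0^2$. So $X$ is regular with probability tending to one, by Lemma \ref{random}.

Given $\xi$, the $Z_j$ are centered normal with variance at most $(1+\lambda_0^2)\|\xi\|_n^2/n$. Both $\|\xi\|_n$ and $A_n/A$ are $1+O_\PP(n^{-1/2})$. A union bound at level $1/n$ shows that $\lambda^*\le A\sqrt2\lambda_0(1+o_\PP(r))$. By Markov's inequality, for $X$ in a set of probability tending to one,
\begin{equation}\label{upper}
F^{-1}(1-\alpha)\le A\sqrt2\lambda_0(1+o(r)).
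\end{equation}

Next, define $t$ by $(p-s)\PP(G_{1,1}>t)=n^2$. Then $t=\sqrt{2\log(2p)}\,(1-O(\rho_n))$. For a fixed unit vector $w$ we have $\PP(\max_{j>s}G_j^Tw\le t)\le{\rm e}^{-n^2}$. The unit sphere has a $1/n$-net with at most $(3n)^n$ points, and $\max_j\|G_j\|_2\le2\sqrt n$ with probability tending to one. So with probability tending to one, for all $v$ with $\|v\|_n=1$,
\begin{equation}\label{ball}
\max_{j>s}{X_j^Tv\over n}-{r\over s}\sum_{k\le s}{X_k^Tv\over n}=\max_{j>s}{G_j^Tv\over n}\ge\sqrt2\lambda_0(1-o(r)).
\end{equation}
Fix a regular $X$ that satisfies (\ref{upper}) and (\ref{ball}). By (\ref{ball}), $\|X^Tv/n\|_\infty\ge\lambda_0$ for all such $v$. Taking $v=\xi/\|\xi\|_n$ shows that $F^{-1}(1-\alpha)\asymp\lambda_0$.

After profiling out $\sigma$, the criterion is $A(\|y-X\beta\|_n+\bar\lambda\|\beta\|_1)$ with $\bar\lambda:=\lambda/A$. Suppose $\|\xi\|_n\le2$, and suppose that a minimizer has non-zero residual. Let $v$ be this residual, scaled so that $\|v\|_n=1$. The KKT conditions say that $X^Tv/n\in\bar\lambda\,\partial\|\hat\beta\|_1$. In particular $\bar\lambda\ge\lambda_0$.

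Put $b:=\hat\beta-\beta^*$. Regularity and a comparison of the criterion at $\hat\beta$ and $\beta^*$ give
$$\|b\|_2\lesssim\|Xb\|_n+\bar\lambda\|b\|_1\le2\|\xi\|_n+2\bar\lambda\sqrt s\|b\|_2.$$
Since $\bar\lambda\sqrt s\to0$, we get $\|b\|_2\lesssim1$. Hence $\hat\beta_k>0$, and so $X_k^Tv/n=\bar\lambda$, for all $k\le s$. Now (\ref{ball}) and (\ref{upper}) yield
$$1-o(r)\le{(1-r)\bar\lambda\over\sqrt2\lambda_0}\le(1-r)(1+r/2)(1+o(r)).$$
This is false for large $n$. So the residual is zero, and the infimum over $\sigma>0$ is not attained. \eop

\subsection{Proof of the result in Section \ref{eff.sec}}

{\bf Proof of Theorem \ref{constant}, (a) and (b).} Put $r:=\lambda_0\sqrt s$ and $\eta:=r^{1/3}$. The design is regular with probability tending to one, and (\ref{eta}) then holds for large $n$.

{\it Localization.} Given $\xi$, the $Z_j$ are i.i.d.\ ${\cal N}(0,\|\psi(\xi)\|_n^2/n)$, and $\|\psi(\xi)\|_n^2\to I$ in probability. So in case (a), $\lambda=(1+o_\PP(1))A\sqrt{2I}\lambda_0$. We claim that with the probability stated in the theorem,
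\begin{equation}\label{small}
\sum_j\bigl(A_n|Z_j|-(1-\eta)\lambda\bigr)_+^2=o(\lambda^2s).
\end{equation}
In case (a) this follows from Lemma \ref{gap}, since $\eta^2/s\le\lambda_0^{2/3}$. In case (b), $(1-\eta)\mu\ge\|\psi(\xi)\|_n\sqrt{2\log(p/s)/n}$ with probability tending to one. For $g$ standard normal and $u\ge0$ we have $\EE(|g|-u)_+^2\le{\rm e}^{-u^2/2}$. So the sum is $O_\PP(s/n)$, which proves the claim.

We work on the event (\ref{small}) and write $(b,\delta)$ for $(\hat b,\hat\delta)$. By the proof of Theorem \ref{main}, $(b,\delta)$ lies in a non-random set $\cT$ on which
$$\|b\|_2+|\delta|\lesssim r,\qquad\lambda_0\|b\|_1\lesssim r^2/\eta.$$
Moreover $\cD(b,\delta)\lesssim r^2$ and $|Z^Tb|\lesssim r^2/\eta$.

{\it Comparison with a shrunken point.} Fix $0<t<1$. The criterion at $(tb,t\delta)$ is $A_n{\rm e}^{\Xi_t}+\lambda\|\beta_t\|_1$, where $\beta_t:=\beta^*+tb/(1+t\delta)$ and
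$$\Xi_t:=\cD(tb,t\delta)-tZ^Tb+tV\delta+[t\delta-\log(1+t\delta)]=O(r).$$
It is at least the criterion at $t=1$. We use ${\rm e}^{\Xi_1}-{\rm e}^{\Xi_t}\ge{\rm e}^{\Xi_t}(\Xi_1-\Xi_t)$ and $\beta_1-\beta_t=(1-t)b/[(1+\delta)(1+t\delta)]$. This gives
$$\Xi_1-\Xi_t\le(1+O(r))(1-t)\,\mu(\|b_S\|_1-\|b_{-S}\|_1).$$
The square bracket in $\Xi_t$ is non-decreasing in $t$. The terms $r\mu\|b\|_1$, $V\delta$ and $Z_S^Tb_S$ are $o_\PP(r^2)$, since $\|Z_S\|_2=O_\PP(\sqrt{s/n})$. By (\ref{small}), $Z_{-S}^Tb_{-S}-\mu\|b_{-S}\|_1\le o(r^2)$. Therefore
\begin{equation}\label{kkt}
{\cD(b,\delta)-\cD(tb,t\delta)\over1-t}\le\mu\sqrt s\|b\|_2+o_\PP(r^2).
\end{equation}

{\it A lower bound for the left side.} Fix $0<\gamma<1$. Choose a compact level set $\cW'=[a_0',a_1']$ of $f$ with $\EE\psi^2(\xi_1)1_{\cW'}(\xi_1)\ge(1-\gamma)I$. Let $h$ be a large fixed multiple of $r$, and let $\bar v$ denote $v$ truncated to $[-h,h]$. Put
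$$\varphi(y,v):=1_{\cW'}(y)\,[D(y,\bar v)-D(y,t\bar v)].$$
The difference $D(y,v)-D(y,tv)=\int_t^1v[\psi(y)-\psi(y-uv)]\,du$ is non-negative and grows with $|v|$ on each half-line. Hence the numerator in (\ref{kkt}) is at least $P_n\varphi(\xi,Xb-\delta\xi)$.

The function $\varphi(y,\cdot)$ is Lipschitz with constant
$$L(y):=2\cdot1_{\cW'}(y)\,[\psi(y+h)-\psi(y-h)].$$
This constant is bounded, and $\EE L(\xi_1)\lesssim h$ by Fubini's theorem. So $\EE L^2(\xi_1)\lesssim r$. By symmetrization and contraction, the expected supremum over $\cT$ of the deviation of $P_n\varphi(\xi,Xb-\delta\xi)$ from its mean is at most
$$4\,\EE\sup_\cT\bigl|P_n[\varepsilon L(\xi)(Xb-\delta\xi)]\bigr|\lesssim\sqrt r\,\Bigl({r^2\over\eta}+{r\over\sqrt n}\Bigr)=o(r^2).$$
It remains to bound the mean, for non-random $(b,\delta)\in\cT$. For almost all $y\in\cW'$,
$$\varphi(y,v)=\int k(y-z,\bar v)\,\nu(dz),\quad k(w,v):=\bigl[(|v|-|w|)_+-(t|v|-|w|)_+\bigr]1\{wv>0\}.$$
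The function $k\ge0$ is 1-Lipschitz in $v$ and vanishes for $|w|>|v|$. Also $\int k(w,v)\,dw=(1-t^2)v^2/2$. For $|y-z|\le h$ we may replace $\delta y$ by $\delta z$ and $f(y)$ by $f(z)$, at a total cost $O(r^3)$. So, uniformly in $u$,
$$\EE\varphi(\xi_1,u-\delta\xi_1)\ge{1-t^2\over2}\int_{[a_0'+h,\,a_1'-h]}\min\{(u-\delta z)^2,h^2\}f(z)\,\nu(dz)-O(r^3).$$
Now integrate over $u=x_1b\sim{\cal N}(0,\|b\|_2^2)$. By symmetry and unimodality, for $h/r$ large enough,
$$\EE\min\{(x_1b-\delta z)^2,h^2\}\ge\EE\min\{(x_1b)^2,h^2\}\ge(1-\gamma)\|b\|_2^2.$$
Integration by parts and $f(a_0')=f(a_1')$ give $\int_{(a_0',a_1')}f\,d\nu\ge(1-\gamma)I$. Thus (\ref{kkt}) implies
$${1+t\over2}(1-\gamma)^2I\|b\|_2^2\le\mu\sqrt s\|b\|_2+o_\PP(r^2).$$
As $t$ and $\gamma$ are arbitrary, $\|\hat\beta-\beta^*\|_2\le(1+o_\PP(1))\lambda\sqrt s/(AI)$. Inserting the value of $\lambda$ gives (a) and (b). \eop

{\bf Proof of Theorem \ref{constant}, (c).} As in \cite{SC}, we put one spike in each of $s$ blocks. Let $N:=\lfloor p/s\rfloor$ and $a^2:=2(1-\gamma)\log N/(nI)$, with $\gamma>0$ small. Then $a\to0$ and $na^2\to\infty$. In each of $s$ disjoint blocks of $N$ coordinates, choose one coordinate uniformly and independently, and set it equal to $a$.

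Fix a block and reveal the others. We then observe $y=aX_J+\xi$, with $J$ uniform on the block. Let $q$ be the density of $\xi_1+ag$, where $g$ is an independent standard normal variable. Let $Q$ be the law under which the $y_i$ are i.i.d.\ with density $q$ and independent of $X$. Given $J$, the log-likelihood ratio with respect to $Q$ is a sum of $n$ independent copies $\iota_i$ of
$$\iota:=\log{f(\xi_1)\over q(\xi_1+ag)}.$$
We first show that $\sum_i\iota_i\le(1+o_\PP(1))nIa^2/2$. The mean $\EE\iota$ is the entropy of $\xi_1+ag$ minus that of $\xi_1$. By de Bruijn's identity \cite{Bar}, this is one half of the integral, over $0<u<a^2$, of the Fisher information of $\xi_1+\sqrt ug$. Convolution does not increase Fisher information, so $\EE\iota\le Ia^2/2$. Also $\EE{\rm e}^{-\iota}\le1$.

Let $\iota':=\min\{\iota,1\}$. Since $\iota'^2\le3(\iota+{\rm e}^{-\iota}-1)$, we have $\EE\iota'^2\lesssim a^2$. Hence $\sum_i\iota_i'\le nIa^2/2+O_\PP(a\sqrt n)$. The density $f$ is bounded and almost everywhere differentiable, so $\iota/a\to\psi(\xi_1)g$ almost surely. Fatou's lemma, applied to $\iota'+{\rm e}^{-\iota}-1\ge0$, gives
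$$\EE\iota'\ge\EE(\iota'+{\rm e}^{-\iota}-1)\ge(1-o(1))Ia^2/2.$$
Thus $\EE(\iota-\iota')=o(a^2)$ and $\sum_i(\iota_i-\iota_i')=o_\PP(na^2)$. This proves the bound on $\sum_i\iota_i$.

Any $k$ of the possible spike vectors have mean squared distance at least $a^2(1-1/k)$ to any point. So at most $1/\gamma$ of them lie within squared distance $(1-\gamma)a^2$ of the estimate. By a change of measure to $Q$, the squared error in the block is at most $(1-\gamma)a^2$ with probability at most
$$\PP\Bigl(\sum_i\iota_i>(1-\gamma/2)\log N\Bigr)+{N^{1-\gamma/2}\over\gamma N}=o(1).$$
This bound is the same for all blocks. By Markov's inequality, $\|\tilde\beta-\beta^*\|_2^2\ge(1-\gamma)^2sa^2$ with probability tending to one under the prior. The same then holds for some $\beta^*$ in its support. Take $\gamma$ small enough. \eop

\subsection{Proof of the results in Section \ref{ex.sec}}

{\bf Proof of Lemma \ref{random}.} The bounds on $K$ and $\Kx$ follow from union bounds. For a small constant $0<c<1/2$, let $m:=c^2\Lambda^2/\lambda_0^2$ and
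$${\cal U}:=\{b:\|b\|_\Sigma\le1/2,\ \lambda_0\|b\|_1\le c\}.$$
The Gaussian width $w$ of $\Sigma^{1/2}{\cal U}$ is $O(c\sqrt n)$. The matrix deviation inequality \cite{LMPV} states that, with probability at least $1-2{\rm e}^{-u^2}$,
$$\sup_{b\in\cal U}\bigl|\|Xb\|_n-\|b\|_\Sigma\bigr|\lesssim L^2(w+u)/\sqrt n.$$
Hence $\|Xb\|_n<1$ on $\cal U$, with probability tending to one.

Let $\|b\|_X=1$ and $\Lambda\|b\|_1\le\sqrt m$. Either $\|Xb\|_n=1$, so that $b\notin\cal U$, or $\Lambda\|b\|_2=1$, so that $\|b\|_\Sigma\ge1-c$. In both cases $\|b\|_\Sigma\ge1/2$, and $b':=b/(2\|b\|_\Sigma)$ lies in $\cal U$.

Put $\varphi(u):=\min\{u^2,1\}$. By the Paley--Zygmund inequality, $\EE\varphi(x_1b')\ge2\kappa$ for some $\kappa>0$ depending only on $L$. By symmetrization, contraction and the bounded differences inequality, $P_n\varphi(Xb')$ deviates from its mean by at most $O(c)+o_\PP(1)$, uniformly on $\cal U$. For $c$ small enough we conclude that
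$$P_n\min\{(Xb)^2,|Xb|\}\ge P_n\varphi(Xb')\ge\kappa.$$
This is Condition \ref{X.cond} with $H=1$. \eop

{\bf Proof of Theorem \ref{spike}.} Let $X$ be the character table of the group $\mathbb Z_2^{\log_2n}$. Let $S$ be a subgroup of $s$ characters, and $\beta^*:=n1_S$. Then $X1_S=s1_B$ for a set $B$ of $n/s$ rows.

Suppose that a minimizer satisfies (\ref{oracle}). Since $\lambda\sqrt s\to0$, we have $\hat\sigma\ge1/2$ and $\hat\beta_j>0$ for $j\in S$. Put $\hat e:=(y-X\hat\beta)/\hat\sigma$ and $\hat A:=\exp[P_nl(\hat e)]$. Comparison with $(\beta^*,1)$ gives $\hat\sigma\hat A\le A_n+C\lambda^2s$. So $\hat A\le3A$, outside an event of vanishing probability.

The right derivative of the criterion in the direction $-1_S$ is non-negative, which means that
$$\lambda s\le\hat A\,{1\over|B|}\sum_{i\in B}\psi(\hat e_i).$$
For each $\gamma>0$ there is a $C_\gamma$ with $\psi(y)\le\gamma|y|+C_\gamma$ for all $y$. By Cauchy--Schwarz,
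$${1\over|B|}\sum_{i\in B}|\hat e_i|\le O_\PP(1)+2\sqrt s\,\|X(\hat\beta-\beta^*)\|_n\le O_\PP(1)+2C\lambda s.$$
With $\gamma=1/(12AC)$ we obtain $\lambda s\le\lambda s/2+O_\PP(1)$. As $\lambda s\to\infty$, this has probability tending to zero. \eop

\begin{thebibliography}{99}\small
\bibitem{ACL} P. Alquier, V. Cottet and G. Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. {\it Ann. Statist.} 47, 2019.
\bibitem{Bar} A. Barron. Entropy and the central limit theorem. {\it Ann. Probab.} 14, 1986.
\bibitem{Bellec} P. Bellec. The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230, 2018.
\bibitem{BLT} P. Bellec, G. Lecu\'e and A. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. {\it Ann. Statist.} 46, 2018.
\bibitem{BC} A. Belloni and V. Chernozhukov. $\ell_1$-penalized quantile regression in high-dimensional sparse models. {\it Ann. Statist.} 39, 2011.
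\bibitem{BCW} A. Belloni, V. Chernozhukov and L. Wang. Square-root lasso: pivotal recovery of sparse signals via conic programming. {\it Biometrika} 98, 2011.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Cha} S. Chatterjee. {\it Superconcentration and Related Topics}. Springer, 2014.
\bibitem{Der} A. Derumigny. Improved bounds for Square-Root Lasso and Square-Root Slope. {\it Electron. J. Stat.} 12, 2018.
\bibitem{Guo} Y. Guo, S. Ghosh, H. Weng and A. Maleki. A note on the minimax risk of sparse linear regression. arXiv:2405.05344, 2024.
\bibitem{LT} M. Ledoux and M. Talagrand. {\it Probability in Banach Spaces}. Springer, 1991.
\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin. A simple tool for bounding the deviation of random matrices on geometric sets. In {\it Geometric Aspects of Functional Analysis}. Springer, 2017.
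\bibitem{Men} S. Mendelson. Learning without concentration. {\it J. ACM} 62, 2015.
\bibitem{PIC} S. Sardy, M. van Cutsem and S. van de Geer. The pivotal information criterion. arXiv:2603.04172, 2026.
\bibitem{SC} W. Su and E. Cand\`es. SLOPE is adaptive to unknown sparsity and asymptotically minimax. {\it Ann. Statist.} 44, 2016.
\bibitem{SZ12} T. Sun and C.-H. Zhang. Scaled sparse linear regression. {\it Biometrika} 99, 2012.
\bibitem{SZ13} T. Sun and C.-H. Zhang. Sparse matrix inversion with scaled Lasso. {\it J. Mach. Learn. Res.} 14, 2013.
\bibitem{GSC} S. van de Geer, S. Sardy and M. van Cutsem. A pivotal transform for the high-dimensional location-scale model. arXiv:2512.18705, 2025.
\bibitem{Wang} L. Wang. The $L_1$ penalized LAD estimator for high dimensional linear regression. {\it J. Multivariate Anal.} 120, 2013.
\end{thebibliography}

\end{document}
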